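\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\cal P}}
\newcommand{\WW}{{\mathbf W}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Sidorenko's inequality in reflection graphs and finite geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sidorenko's Conjecture has recently been disproved, which raises the question in which host graphs it remains true.
Conlon and Lee showed that a reflection graph satisfies Sidorenko's inequality in every host.
We prove the dual statement: every bipartite graph satisfies Sidorenko's inequality in every reflection graph.
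This follows from a step Sidorenko inequality that holds for all graphs:
averaging a monotone kernel over the orbits of a reflection group never increases a homomorphism density.
We then prove a $q$-analogue, namely that every bipartite graph satisfies Sidorenko's inequality
in the incidence graphs of projective and symplectic spaces over finite fields.
\end{abstract}

\section{Introduction}

Sidorenko's inequality states that the density of a graph $H$ in a host graph $G$
is at least the density of $H$ in a quasirandom graph with the same edge density as $G$.
Erd\H os and Simonovits~\cite{Sim84} and Sidorenko~\cite{Sid93} conjectured that it holds for every bipartite $H$ and every $G$.
The conjecture was disproved in 2026~\cite{Ope26}, using a host built from symmetric matrices over a finite field.
Two problems remain: to describe the graphs $H$ that satisfy the inequality in all hosts,
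and to describe the hosts in which all bipartite graphs satisfy it.
This paper concerns the second problem.

The first problem has a large literature, see e.g.~\cite{ConFS10,KimLL16,Sid93,Sze14}.
Especially strong inequalities hold for weakly norming graphs, which were studied by Hatami~\cite{Hat10}.
Conlon and Lee~\cite{ConL17} showed that every finite reflection group gives rise to weakly norming graphs, called {\em reflection graphs};
these include even cycles, hypercubes, inclusion graphs of sets and incidence graphs of regular polytopes.
Weakly norming graphs have the {\em step Sidorenko property}:
their density does not increase when the host is averaged over the parts of a partition~\cite[Proposition 14.13]{Lov12}.
Kr\'al', Martins, Pach and Wrochna~\cite{KraMPW19} showed that this property fails for many graphs, including most toroidal grids, and
Dole\v zal et al.~\cite{DolGHRR22} proved that it characterizes weakly norming graphs among connected graphs.

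Much less is known about the second problem.
Csikv\'ari and Lin~\cite{CsiL17} proved Sidorenko's inequality for all bipartite graphs when the host is a complete graph,
and also for the hosts that count independent sets and Widom--Rowlinson configurations.
A theorem of Ruozzi~\cite{Ruo12} gives the inequality in log-supermodular hosts;
see the work of Csikv\'ari, Ruozzi and Shams~\cite{CsiRS22} for this and further classes.
Gaussian hosts were treated by Csikv\'ari and Szegedy~\cite{CsiS23}, and
Zhao~\cite{Zha26} studied $1$-subdivisions in Cayley hosts averaged over conjugacy classes.

We show that the step Sidorenko inequality holds for {\em every} graph $H$, bipartite or not,
if the host is invariant under a reflection group and monotone with respect to its mirrors, and
the partition is formed by the orbits of the group (Theorems~\ref{thm-sphere} and~\ref{thm-step}).
It follows that every bipartite graph satisfies Sidorenko's inequality in every reflection graph,
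and does so strictly if it has a cycle and the host is not complete bipartite (Corollary~\ref{cor-reflection}).
Together with the theorem of Conlon and Lee, this means that
{\em Sidorenko's inequality holds whenever one of the two graphs is a reflection graph}.
The step inequality also gives a sharp lower bound on the number of colorings of a regular bipartite graph
with an even number of colors (Corollary~\ref{cor-color}).
We then pass from reflection groups to finite geometries and prove the inequality for all bipartite graphs
in the incidence graphs of projective and symplectic spaces (Theorems~\ref{thm-proj} and~\ref{thm-symp}).
The symplectic case is close to the host of~\cite{Ope26}, which can be described by intersections of Lagrangian subspaces decorated with signs.
All these results restrict the host; we do not obtain new graphs that satisfy the inequality in all hosts.

Our proofs build on two known ideas.
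The first is that a reflection of the state space exposes a ferromagnetic Ising model.
This is due to Wolff~\cite{Wol89}; Cohen-Alloro and Peled~\cite{CohP20} used it to prove that pair densities in spin $O(n)$ models are monotone,
and the Kempe chain argument of~\cite{CsiL17} is of the same kind.
The second is the method of Harris~\cite{Har77} for deriving correlation inequalities from monotone Markov chains.

\section{Preliminaries}

All graphs are finite and simple.
We write $|H|$ and $\|H\|$ for the numbers of vertices and edges of a graph $H$.
Logarithms are natural, and $h(\pi)$ is the entropy of a probability distribution $\pi$.
If $\nu$ is a distribution on pairs with marginals $\pi_1$ and $\pi_2$, we set $I(\nu)=h(\pi_1)+h(\pi_2)-h(\nu)$.

\subsection{Homomorphism densities}

Let $\hom(H,G)$ be the number of homomorphisms from $H$ to $G$, and let $t(H,G)=\hom(H,G)/|G|^{|H|}$.
{\em Sidorenko's inequality} is $t(H,G)\ge t(K_2,G)^{\|H\|}$.
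Suppose that $H$ and $G$ are bipartite, with parts $A,B$ and $X,Y$, respectively.
We write $t_b(H,G)$ for the probability that uniformly random maps $A\to X$ and $B\to Y$ form a homomorphism.
We call $G$ a {\em Sidorenko host} if
\[t_b(H,G)\ge t_b(K_2,G)^{\|H\|}\]
for every bipartite graph $H$ and every bipartition of $H$.

Every bipartite graph satisfies Sidorenko's inequality in a Sidorenko host $G$.
It is enough to check this for a connected graph $H$ with an edge.
Set $\theta=2\sqrt{|X||Y|}/|G|\le 1$, so that $t(K_2,G)=t_b(K_2,G)\theta^2/2$.
Adding the contributions of the two bipartitions of $H$ and using the AM-GM inequality, we get
\[t(H,G)\ge 2\left(\theta/2\right)^{|H|}t_b(K_2,G)^{\|H\|}\ge t(K_2,G)^{\|H\|},\]
since $|H|-1\le\|H\|$ and $|H|\le 2\|H\|$.
Also note that $t(H,G)=t_b(H,G\times K_2)$ for every graph $G$ and every bipartite graph $H$,
where $G\times K_2$ is the bipartite double cover of $G$.

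\subsection{Reflection groups}

A {\em reflection} is an orthogonal map of $\RR^n$ whose fixed points form a hyperplane, called its {\em mirror}.
A reflection {\em separates} two points or sets if they lie in different open half-spaces bounded by its mirror.
Throughout the paper, $\Gamma$ is either the orthogonal group $O(n)$ or a finite group generated by reflections, and
$\EE_\gamma$ is the average over $\gamma\in\Gamma$.

If $\Gamma$ is finite, the mirrors of its reflections cut $\RR^n$ into open {\em chambers}.
Fix a chamber $C$; the reflections in its walls are called {\em simple}.
We use the following standard facts, see~\cite[Chapter 1]{Hum90}.
\begin{itemize}
\item The group $\Gamma$ is generated by the simple reflections and acts transitively on the chambers.
\item A simple reflection $s$ is the only reflection of $\Gamma$ that separates $C$ and $sC$.
\item The closure of each chamber contains exactly one point of each orbit.
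\item Every subgroup generated by simple reflections is the stabilizer of a point in the closure of $C$.
\end{itemize}
Let $\Gamma_1$ and $\Gamma_2$ be subgroups generated by simple reflections.
The associated {\em reflection graph}~\cite{ConL17} is the bipartite graph with parts $\Gamma/\Gamma_1$ and $\Gamma/\Gamma_2$
in which $\gamma\Gamma_1$ is adjacent to $\gamma\Gamma_2$ for every $\gamma\in\Gamma$.

\subsection{Monotone kernels}

A {\em kernel} is a bounded Borel function $W:\RR^n\times\RR^n\to[0,\infty)$. It is {\em $\Gamma$-monotone} if
\begin{itemize}
\item $W(\gamma x,\gamma y)=W(x,y)$ for every $\gamma\in\Gamma$, and
\item $W(x,y)\ge W(x,sy)$ for every reflection $s\in\Gamma$ that does not separate $x$ and $y$.
\end{itemize}
For example, a kernel that is a non-decreasing function of $\langle x,y\rangle$ is $\Gamma$-monotone for every $\Gamma$.
Since $W(x,sy)=W(sx,y)$, the transpose of a $\Gamma$-monotone kernel is $\Gamma$-monotone.
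For a kernel $W$, we define
\[W^\Gamma(x,y)=\EE_\gamma W(x,\gamma y).\]
If $W$ is $\Gamma$-monotone, then $W^\Gamma(x,y)$ depends only on the orbits of $x$ and $y$, and so $W^\Gamma$ is also $\Gamma$-monotone.
In this case $W^\Gamma$ is the average of $W$ over each pair of orbits,
i.e., it is the stepping $W^\PP$ of~\cite{KraMPW19,Lov12} for the partition $\PP$ into orbits.

A {\em $\Gamma$-monotone decoration} $\WW$ of a graph $H$ assigns
a $\Gamma$-invariant Borel probability measure $\mu_v$ on $\RR^n$ to each vertex $v$ and
a $\Gamma$-monotone kernel $W_{uv}$ to each edge $uv$, where $W_{vu}$ is the transpose of $W_{uv}$.
Its density is
\[t(H,\WW)=\int\prod_{uv\in E(H)}W_{uv}(x_u,x_v)\prod_{v\in V(H)}\dd\mu_v(x_v).\]

\section{Spheres}

We first treat the group $O(n)$, where the correlation inequality that we need is elementary.
The plan is to delete an edge $ab$ of $H$ and regard the rest of $H$ as a kernel in the variables $x_a$ and $x_b$.
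This kernel turns out to be monotone, and therefore positively correlated with the kernel of the deleted edge.
The first step works for every $\Gamma$. For spin $O(n)$ models, it is essentially the monotonicity theorem of~\cite{CohP20}.

\begin{lemma}
\label{lem-twopoint}
Let $\WW$ be a $\Gamma$-monotone decoration of a graph $H$, and let $a$ and $b$ be distinct vertices of $H$. The kernel
\[K(x_a,x_b)=\int\prod_{uv\in E(H)}W_{uv}(x_u,x_v)\prod_{v\not=a,b}\dd\mu_v(x_v)\]
is $\Gamma$-monotone.
\end{lemma}

\begin{proof}
The kernel $K$ is invariant because all the kernels $W_{uv}$ and measures $\mu_v$ are.
Let $s\in\Gamma$ be a reflection that does not separate $x_a$ and $x_b$, and
fix a closed half-space bounded by its mirror that contains both points.
For $x\in\RR^n$, let $x^{+}$ be the point of $\{x,sx\}$ in this half-space, and let $x^{-}=sx^{+}$.
If $x$ has distribution $\mu_v$ and $\sigma$ is an independent uniform sign, then $x^{\sigma}$ also has distribution $\mu_v$.
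For any signs $\sigma_u$ and $\sigma_v$, invariance gives
\[W_{uv}(x_u^{\sigma_u},x_v^{\sigma_v})=\alpha_{uv}+\beta_{uv}\sigma_u\sigma_v,\]
where $\alpha_{uv}$ and $\beta_{uv}$ are half of the sum and half of the difference of $W_{uv}(x_u^+,x_v^+)$ and $W_{uv}(x_u^+,x_v^-)$.
Both are non-negative since $W_{uv}$ is $\Gamma$-monotone.
Averaging over independent uniform signs $\sigma_v$, $v\in V(H)$, we obtain
\begin{align*}
\frac{K(x_a,x_b)-K(x_a,sx_b)}{2}&=\EE_\sigma\,\sigma_a\sigma_bK(x_a^{\sigma_a},x_b^{\sigma_b})\\
&=\int\EE_\sigma\,\sigma_a\sigma_b\prod_{uv\in E(H)}(\alpha_{uv}+\beta_{uv}\sigma_u\sigma_v)\prod_{v\not=a,b}\dd\mu_v(x_v).
\end{align*}
When the product is expanded, each monomial in the signs has a non-negative coefficient and mean zero or one.
Hence, the integrand is non-negative.
\end{proof}

\begin{theorem}
\label{thm-sphere}
Let $\Gamma=O(n)$ and let $\WW$ be a $\Gamma$-monotone decoration of a graph $H$.
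If $\WW'$ is obtained by replacing $W_{uv}$ with $W_{uv}^\Gamma$ on any set of edges, then $t(H,\WW)\ge t(H,\WW')$.
\end{theorem}

\begin{proof}
We first show that any two $\Gamma$-monotone kernels $K$ and $W$ satisfy
\begin{equation}
(KW)^\Gamma(x,y)\ge K^\Gamma(x,y)\,W^\Gamma(x,y)\quad\mbox{for all $x,y\in\RR^n$,}\label{eq-corr}
\end{equation}
where $KW$ is the pointwise product.
Let $y_1$ and $y_2$ be distinct points in the orbit of $y$ with $\langle x,y_1\rangle\ge\langle x,y_2\rangle$.
The reflection with normal vector $y_1-y_2$ maps $y_1$ to $y_2$ and does not separate $x$ and $y_1$.
So $K(x,y_1)\ge K(x,y_2)$ and $W(x,y_1)\ge W(x,y_2)$.
It follows that
\[\left(K(x,\gamma y)-K(x,\gamma'y)\right)\left(W(x,\gamma y)-W(x,\gamma'y)\right)\ge 0\]
for all $\gamma,\gamma'\in\Gamma$, and averaging over $\gamma$ and $\gamma'$ yields \eqref{eq-corr}.

Since $W_{uv}^\Gamma$ is again $\Gamma$-monotone, it is enough to replace the kernel $W=W_{ab}$ of a single edge $ab$.
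Let $K$ be the kernel given by Lemma~\ref{lem-twopoint} for $H$ with this edge deleted.
Integrating with respect to the product measure $\mu_a\times\mu_b$ and using the invariance of $\mu_b$, we get
\[t(H,\WW)=\int KW=\int(KW)^\Gamma\ge\int K^\Gamma W^\Gamma=\int KW^\Gamma=t(H,\WW').\qedhere\]
\end{proof}

In particular, a random geometric graph on a sphere has at least the quasirandom density of every graph.

\begin{corollary}
\label{cor-sphere}
Let $f:\RR\to[0,1]$ be non-decreasing, and let $W(x,y)=f(\langle x,y\rangle)$ be viewed as a graphon on the unit sphere with the uniform measure.
If $p$ is the edge density of $W$, then $t(H,W)\ge p^{\|H\|-\|F\|}\,t(F,W)$ for every graph $H$ and every subgraph $F$ of $H$.
\end{corollary}

\begin{proof}
The kernel $W^{O(n)}$ equals $p$ on the sphere. Apply Theorem~\ref{thm-sphere} to the edges of $H$ outside $F$.
\end{proof}

\section{Finite Reflection Groups}

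When $\Gamma$ is finite, the points of an orbit are only partially ordered by reflections, and \eqref{eq-corr} needs a different proof.
The next lemma amounts to a correlation inequality for the Bruhat order.
For symmetric groups, this inequality is due to Johnson, Leader and Long~\cite{JohLL20}.

\begin{lemma}
\label{lem-corr}
If $\Gamma$ is a finite reflection group, then \eqref{eq-corr} holds for any two $\Gamma$-monotone kernels $K$ and $W$.
\end{lemma}

\begin{proof}
Let $C$ be a chamber whose closure contains $x$.
Neither side of \eqref{eq-corr} changes when $y$ moves within its orbit, so we may assume that $y$ is in the closure of $C$ too.
Call a function $f:\Gamma\to\RR$ {\em decreasing} if $f(\gamma)\ge f(r\gamma)$
for every $\gamma\in\Gamma$ and every reflection $r\in\Gamma$ that does not separate $C$ and $\gamma C$.
Such a reflection does not separate $x$ and $\gamma y$, so the functions $\gamma\mapsto K(x,\gamma y)$ and $\gamma\mapsto W(x,\gamma y)$ are decreasing.
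It therefore suffices to show that $\EE fg\ge\EE f\,\EE g$ for all decreasing functions $f$ and $g$.

For a simple reflection $s$, define
\[(A_sf)(\gamma)=\frac{f(\gamma)+f(\gamma s)}{2}.\]
We claim that $A_sf$ is decreasing if $f$ is.
Let $r$ be a reflection that does not separate $C$ and $\gamma C$.
If $r=\gamma s\gamma^{-1}$, then $r\gamma=\gamma s$ and $A_sf$ takes the same value at $\gamma$ and $r\gamma$.
Otherwise, $r$ does not separate $\gamma C$ and $\gamma sC$, as $\gamma s\gamma^{-1}$ is the only reflection that does.
So $r$ does not separate $C$ and $\gamma sC$, and we have both $f(\gamma)\ge f(r\gamma)$ and $f(\gamma s)\ge f(r\gamma s)$.
This proves the claim.

The reflection $\gamma s\gamma^{-1}$ swaps the chambers $\gamma C$ and $\gamma sC$, and one of them lies on the same side of its mirror as $C$.
Both $f$ and $g$ are at least as large at the corresponding element of $\{\gamma,\gamma s\}$ as at the other one. Hence,
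\[\EE fg-\EE (A_sf)(A_sg)=\frac14\,\EE_\gamma\left(f(\gamma)-f(\gamma s)\right)\left(g(\gamma)-g(\gamma s)\right)\ge 0.\]
Let $A$ be the composition of the operators $A_s$ over all simple reflections, in any order.
We have shown that $\EE fg\ge\EE(A^mf)(A^mg)$ for every $m$.
The operator $A$ is the transition operator of a random walk on $\Gamma$
whose step equals the identity and each simple reflection with positive probability.
This walk is irreducible and aperiodic with uniform stationary distribution.
So $A^mf$ and $A^mg$ converge to the constants $\EE f$ and $\EE g$, and the lemma follows.
\end{proof}

We can now state the step Sidorenko inequality. It applies to all graphs, including the toroidal grids of~\cite{KraMPW19}.

\begin{theorem}
\label{thm-step}
Let $\Gamma$ be a finite reflection group and let $\WW$ be a $\Gamma$-monotone decoration of a graph $H$.
If $\WW'$ is obtained by replacing $W_{uv}$ with $W_{uv}^\Gamma$ on any set of edges, then $t(H,\WW)\ge t(H,\WW')$.
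\end{theorem}

\begin{proof}
The second paragraph of the proof of Theorem~\ref{thm-sphere} uses only Lemma~\ref{lem-twopoint} and \eqref{eq-corr}.
The former holds for every $\Gamma$, and the latter is provided by Lemma~\ref{lem-corr}.
\end{proof}

\begin{corollary}
\label{cor-reflection}
Let $G$ be a reflection graph and let $p=t_b(K_2,G)$.
Every bipartite graph $H$ and every subgraph $F$ of $H$, with the inherited bipartition, satisfy
\[t_b(H,G)\ge p^{\|H\|-\|F\|}\,t_b(F,G).\]
In particular, $G$ is a Sidorenko host.
If $H$ has a cycle and $G$ is not complete bipartite, then $t_b(H,G)>p^{\|H\|}$.
\end{corollary}

\begin{proof}
Let $G$ be given by $\Gamma$, $\Gamma_1$ and $\Gamma_2$.
Choose points $x_0$ and $y_0$ in the closure of $C$ with stabilizers $\Gamma_1$ and $\Gamma_2$,
and identify the parts of $G$ with their orbits.
Set $W(x,y)=1$ if $x$ and $y$ lie in the closure of a common chamber, and $W(x,y)=0$ otherwise.
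The closure of $\gamma C$ meets the two orbits only in $\gamma x_0$ and $\gamma y_0$, so $W$ restricts to the adjacency relation of $G$.

The kernel $W$ is invariant.
Suppose that a reflection $s\in\Gamma$ does not separate $x$ and $y$, and that $W(x,sy)=1$.
Then $s$ does not separate $x$ and $sy$ either, so it fixes $x$ or $y$, and invariance gives $W(x,y)=1$.
Hence, $W$ is $\Gamma$-monotone.
Assign the uniform measures on the two orbits to the two parts of $H$, and the kernel $W$ to every edge.
The kernel $W^\Gamma$ equals $p$ on this pair of orbits, so the inequality follows from Theorem~\ref{thm-step} applied to the edges outside $F$.

Finally, let $F$ be a cycle of length $2k$.
Then $t_b(F,G)$ is the sum of the $2k$-th powers of the singular values of the biadjacency matrix of $G$ divided by the geometric mean of its dimensions.
Since $G$ is biregular, one of these singular values is $p$, and the others all vanish only if $G$ is complete bipartite.
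\end{proof}

The graph joining the $k$-subsets of an $n$-set to the $\ell$-subsets that contain them is a reflection graph.
For $\ell=n-k$, it is the double cover of a Kneser graph.
So Corollary~\ref{cor-reflection} extends the theorem of~\cite{CsiL17} from colorings to fractional colorings.
It likewise covers all cycles, all hypercubes and the graphs coming from the exceptional reflection groups.

We next apply Theorem~\ref{thm-step} to large symmetric groups.
This recovers the Bethe bound of Ruozzi~\cite{Ruo12} in the form needed later; we give the short derivation for completeness.
A non-negative matrix $M$ with rows and columns indexed by real numbers is {\em log-supermodular}
if $M(a,b)M(a',b')\ge M(a,b')M(a',b)$ whenever $a<a'$ and $b<b'$.

\begin{corollary}
\label{cor-bethe}
Let $H$ be a graph.
For each vertex $v$, let $\pi_v$ be a distribution and $w_v$ a positive function on a finite set $L_v\subseteq\RR$.
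For each edge $uv$, let $M_{uv}$ be a log-supermodular matrix on $L_u\times L_v$, and
let $\nu_{uv}$ be a distribution with rational probabilities and marginals $\pi_u$ and $\pi_v$ that is supported on the positive entries of $M_{uv}$.
Assume that each $\pi_v$ has rational probabilities. Then
\[Z=\sum_{(a_v)}\;\prod_{v\in V(H)}w_v(a_v)\prod_{uv\in E(H)}M_{uv}(a_u,a_v)\]
satisfies
\[\log Z\ge\sum_{v\in V(H)}\left(\EE_{\pi_v}\log w_v+h(\pi_v)\right)+\sum_{uv\in E(H)}\left(\EE_{\nu_{uv}}\log M_{uv}-I(\nu_{uv})\right).\]
\end{corollary}

\begin{proof}
Let $N$ be a multiple of the denominators of all the probabilities, and let $\Gamma$ be the group of coordinate permutations of $\RR^N$.
Extend $M_{uv}$ by zero and set $W_{uv}(x,y)=\prod_{i=1}^NM_{uv}(x_i,y_i)$.
The reflections of $\Gamma$ are the transpositions, and $(ij)$ does not separate $x$ and $y$ exactly if $(x_i-x_j)(y_i-y_j)\ge0$.
So $W_{uv}$ is $\Gamma$-monotone by log-supermodularity.

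Let $O_v$ be the orbit of the vectors whose entries have empirical distribution $\pi_v$, and let $\mu_v$ be uniform on $O_v$.
Keeping only the terms of $Z^N$ that come from these orbits, we get
\[Z^N\ge t(H,\WW)\prod_{v\in V(H)}|O_v|\exp\left(N\,\EE_{\pi_v}\log w_v\right).\]
By Theorem~\ref{thm-step}, $t(H,\WW)$ is at least the product of the averages of $W_{uv}$ over $O_u\times O_v$.
Stirling's formula gives $|O_v|=\exp(Nh(\pi_v)+o(N))$, and
shows that the proportion of pairs in $O_u\times O_v$ with joint empirical distribution $\nu_{uv}$ is $\exp(-NI(\nu_{uv})+o(N))$.
On these pairs, $W_{uv}$ equals $\exp(N\,\EE_{\nu_{uv}}\log M_{uv})$.
It remains to take logarithms, divide by $N$ and let $N$ tend to infinity.
\end{proof}

Partitions with more than one orbit can give better bounds than Sidorenko's inequality, as the next corollary illustrates.

\begin{corollary}
\label{cor-color}
Let $r\ge4$ be even and let $H$ be a $d$-regular bipartite graph.
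If $\nu$ is a distribution on $\{0,1\}^2$ with marginals $\pi_1$ and $\pi_2$, and $\delta=\nu(0,1)+\nu(1,0)$, then
\[\frac{\log\hom(H,K_r)}{|H|}\ge\log\frac r2+\frac{h(\pi_1)+h(\pi_2)}{2}+\frac d2\left(\delta\log\left(1-\frac2r\right)-I(\nu)\right).\]
\end{corollary}

\begin{proof}
Represent a color $i$ by the unit vector $e_i\in\RR^r$ on one part of $H$ and by $-e_i$ on the other.
Two adjacent vertices get distinct colors exactly if the inner product of their vectors is non-negative, and this condition defines a monotone kernel $W$.
Split the colors into two halves, and let $\Gamma$ consist of the permutations that preserve each half.
The kernel $W^\Gamma$ equals $1-2/r$ on colors from the same half and $1$ on colors from different halves.
Label the halves by $0$ and $1$, in opposite ways on the two parts of $H$.
Theorem~\ref{thm-step} gives
\[\hom(H,K_r)\ge\left(\frac r2\right)^{|H|}\sum_{a\in\{0,1\}^{V(H)}}\;\prod_{uv\in E(H)}M(a_u,a_v),\]
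where $M$ is $1$ on the diagonal and $1-2/r$ off the diagonal.
This matrix is log-supermodular, so Corollary~\ref{cor-bethe} proves the bound for rational $\nu$, and the general case follows by continuity.
\end{proof}

Taking $\nu$ proportional to $M$ gives the bound $r(1-1/r)^{d/2}$ on $\hom(H,K_r)^{1/|H|}$ from~\cite{CsiL17}.
The best choice of $\nu$ is asymptotically sharp for every $d\ge3$.
Indeed, Galanis, \v Stefankovi\v c and Vigoda~\cite{GalSV15} showed that, for even $r$,
the expected number of $r$-colorings of a random $d$-regular bipartite graph is dominated by color distributions
that are constant on two halves of the colors. The exponent of this expectation is the maximum of the right hand side above.

\section{Finite Geometries}

Projective and symplectic spaces over a finite field $\FF_q$ are $q$-analogues of the geometries of the symmetric and hyperoctahedral groups.
The proof of Lemma~\ref{lem-twopoint} does not carry over to them.
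Instead, we classify subspaces by their position relative to a fixed subspace.
The positions are handled by Corollary~\ref{cor-bethe}.
Once they are fixed, incidence splits into incidence in a smaller geometry and a homogeneous linear system.

We use the following setting.
Each vertex $v$ of a graph $H$ is assigned a finite set $X_v$, and
each edge $uv$ is assigned a non-empty biregular {\em incidence relation} between $X_u$ and $X_v$.
The elements $x_v\in X_v$ are chosen independently and uniformly.
Let $p_{uv}$ be the probability that $x_u$ and $x_v$ are incident, and
let ${\cal E}$ be the event that they are incident for every edge $uv$.

\begin{lemma}
\label{lem-labels}
Suppose that the elements of each $X_v$ are labeled by real numbers.
Let $M_{uv}(a,b)$ be the probability that $x_u$ and $x_v$ are incident given that their labels are $a$ and $b$. Assume the following.
\begin{enumerate}
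\item[(i)] If $a<a'$ and $b<b'$, then $M_{uv}(a,b')M_{uv}(a',b)=0$.
\item[(ii)] Given the labels $a_v$ of all the elements $x_v$, the probability of ${\cal E}$ is at least $\prod_{uv\in E(H)}M_{uv}(a_u,a_v)$.
\end{enumerate}
Then $\Pr({\cal E})\ge\prod_{uv\in E(H)}p_{uv}$.
\end{lemma}

\begin{proof}
Let $\pi_v$ be the distribution of the label of $x_v$, and let $\nu_{uv}$ be the distribution of the labels of a uniformly random incident pair.
By biregularity, $\nu_{uv}$ has marginals $\pi_u$ and $\pi_v$.
Since $\nu_{uv}(a,b)=\pi_u(a)\pi_v(b)M_{uv}(a,b)/p_{uv}$, we have
\[\EE_{\nu_{uv}}\log M_{uv}-I(\nu_{uv})=\log p_{uv}.\]
The matrices $M_{uv}$ are log-supermodular by (i), and (ii) says that $\Pr({\cal E})$ is at least the sum $Z$ of Corollary~\ref{cor-bethe} with $w_v=\pi_v$.
For these weights, the vertex terms in the corollary vanish.
\end{proof}

Let $V$ be an $n$-dimensional vector space over $\FF_q$.
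A {\em flag} is a chain of subspaces that includes $\{0\}$ and $V$, and its {\em type} is the set of the dimensions of its members.
We write $F_k$ for the $k$-dimensional member of a flag $F$.
Two flags are {\em incident} if their union is a flag.
The group $GL(V)$ is transitive on the flags of each type, so incidence between two types is biregular.

\begin{theorem}
\label{thm-proj}
Let $H$ be a graph, and for each vertex $v$ let $X_v$ be the set of all flags of some type $\tau_v$ in $V$.
Then $\Pr({\cal E})\ge\prod_{uv\in E(H)}p_{uv}$.
In particular, the containment graph between the $k$-dimensional and the $\ell$-dimensional subspaces of $V$ is a Sidorenko host.
\end{theorem}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial.
Fix a hyperplane $V'$ of $V$ and a vector $e\notin V'$.
Label each flag by the least dimension of a member that is not contained in $V'$.
We verify the two assumptions of Lemma~\ref{lem-labels}.

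Suppose that flags of types $\tau_u$ and $\tau_v$ are incident, and let $j$ be the label of a complete flag that contains both.
Their labels are then the least elements of $\tau_u$ and of $\tau_v$ that are at least $j$.
Both are non-decreasing functions of $j$, which gives (i).

For a flag $F$ with label $a$, let $F'$ be the flag in $V'$ formed by the intersections of the members of $F$ with $V'$.
Its type depends only on $a$ and the type of $F$.
If $z\in V'$ is such that $e+z\in F_a$, then
\[F_k=F'_k\ \mbox{ for $k<a$}\qquad\mbox{and}\qquad F_k=F'_{k-1}+\langle e+z\rangle\ \mbox{ for $k\ge a$.}\]
Conversely, every pair $(F',z)$ defines a flag with label $a$ in this way, and every such flag arises from exactly $q^{a-1}$ pairs.
So a uniform flag with a given type and label is obtained by choosing $F'$ and $z$ uniformly and independently.

Consider an edge $uv$ and labels $a\le b$ with $M_{uv}(a,b)>0$.
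Let $F$ and $G$ be flags of types $\tau_u$ and $\tau_v$ with these labels, given by $(F',z_u)$ and $(G',z_v)$.
We claim that $F$ and $G$ are incident if and only if
\begin{equation}
\mbox{$F'$ and $G'$ are incident}\quad\mbox{and}\quad z_u-z_v\in G'_{b-1}.\label{eq-flags}
\end{equation}
The first condition is clearly necessary, and the second follows from $F_a\subseteq G_b$.

Assume now that \eqref{eq-flags} holds.
Since $M_{uv}(a,b)>0$, there is an integer $j$ as above.
So a member of $F$ or $G$ is contained in $V'$ exactly if its dimension is less than $j$.
Let $U_1$ be a member of one flag and $U_2$ a member of the other, with $\dim U_1\le\dim U_2$.
Then $\dim(U_1\cap V')\le\dim(U_2\cap V')$, and so $U_1\cap V'\subseteq U_2\cap V'$.
If $U_1\subseteq V'$, this gives $U_1\subseteq U_2$.
Otherwise, neither subspace is contained in $V'$. One of them belongs to $G$, so $\dim U_2\ge b$ and $U_2$ contains $G'_{b-1}$.
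Hence, $U_2$ contains both $e+z_u$ and $e+z_v$, and again $U_1\subseteq U_2$. This proves the claim.

The second condition in \eqref{eq-flags} consists of $n-b$ independent homogeneous linear equations. It follows that
\[M_{uv}(a,b)=p'_{uv}\,q^{-(n-b)},\]
where $p'_{uv}$ is the probability that $F'$ and $G'$ are incident.
Now fix the labels of all vertices, assuming as we may that every $M_{uv}(a_u,a_v)$ is positive.
By induction, the first condition in \eqref{eq-flags} holds on all edges with probability at least $\prod p'_{uv}$.
Given the flags in $V'$, the second conditions form a homogeneous linear system in the uniform vectors $z_v$.
A homogeneous system of $m$ equations is satisfied with probability at least $q^{-m}$.
This proves (ii), and Lemma~\ref{lem-labels} completes the induction step.
\end{proof}

We turn to symplectic spaces.
Let $\Lambda$ be an $n$-dimensional vector space over $\FF_q$, and equip $\Lambda\oplus\Lambda^*$ with the form
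\[\omega\left((z,\varphi),(z',\varphi')\right)=\varphi'(z)-\varphi(z').\]
A subspace is {\em isotropic} if $\omega$ vanishes on it, and two isotropic subspaces are {\em incident} if one contains the other.
By Witt's theorem, the symplectic group is transitive on the isotropic subspaces of each dimension, so incidence is biregular.

\begin{theorem}
\label{thm-symp}
Let $H$ be a graph, and for each vertex $v$ let $X_v$ be the set of all isotropic subspaces of some dimension $k_v\le n$.
Then $\Pr({\cal E})\ge\prod_{uv\in E(H)}p_{uv}$.
In particular, the containment graph between the isotropic subspaces of two given dimensions is a Sidorenko host.
\end{theorem}

\begin{proof}
We may assume that $|k_u-k_v|\le1$ for every edge $uv$.
Indeed, we can replace an edge with a path whose inner vertices have the intermediate dimensions.
Any two incident subspaces of dimensions $k_u$ and $k_v$ are joined by the same number of saturated chains,
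so this multiplies $\Pr({\cal E})$ by a positive constant $c$.
For the same reason, the path alone is satisfied with probability $cp_{uv}$.
By biregularity, this probability is the product of the probabilities of its edges.
So both sides of the inequality are multiplied by $c$.

Label an isotropic subspace $x$ by $\dim(x\cap\Lambda)$.
If $x\subseteq y$ and $\dim y\le\dim x+1$, then the label of $y$ exceeds that of $x$ by zero or one.
This gives assumption (i) of Lemma~\ref{lem-labels}. It remains to verify (ii).

Let $\rho$ be the projection to $\Lambda^*$, and set $\bar x=(x\cap\Lambda)\oplus\rho(x)$.
Since $x$ is isotropic, $x\cap\Lambda$ is contained in the annihilator $\rho(x)^0\subseteq\Lambda$ of $\rho(x)$.
So $\bar x$ corresponds to the flag $F(x)$ in $\Lambda$ formed by $x\cap\Lambda$ and $\rho(x)^0$.
If $x$ has dimension $k$ and label $a$, then these two subspaces have dimensions $a$ and $n-k+a$, and every flag of this type arises.

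Let $N$ be the additive group of the linear maps $T:\Lambda^*\to\Lambda$ with $\psi(T\varphi)=\varphi(T\psi)$ for all $\varphi,\psi\in\Lambda^*$.
It acts by the symplectic maps $(z,\varphi)\mapsto(z+T\varphi,\varphi)$, and we write $T\cdot x$ for the image of $x$.
This action does not change $\bar x$, and it is normalized by the natural action of $GL(\Lambda)$.

We claim that for any isotropic subspaces $x\subseteq y$, there is $T\in N$ with $x=T\cdot\bar x$ and $y=T\cdot\bar y$.
Choose a basis of $\rho(x)$ and extend it to a basis of $\rho(y)$.
Lift each basis vector $\varphi$ to a vector $(T\varphi,\varphi)$ of $y$, using vectors of $x$ for the basis of $\rho(x)$.
This defines $T$ on $\rho(y)$, and $\psi(T\varphi)=\varphi(T\psi)$ on $\rho(y)$ because $y$ is isotropic.
In a basis of $\Lambda^*$ extending that of $\rho(y)$, we have thus prescribed the first columns of a matrix so that their top square block is symmetric.
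Any completion to a symmetric matrix gives the required $T\in N$.

By the claim with $x=y$, the isotropic subspaces of a given dimension and label form one orbit of the group generated by $N$ and $GL(\Lambda)$.
So a uniform such subspace can be generated as $T\cdot\bar x$, where the flag of $\bar x$ and $T\in N$ are uniform and independent.

Consider an edge $uv$ with $k=k_u\le\ell=k_v$, and labels $a$ and $b$ with $M_{uv}(a,b)>0$.
Let $x=T_u\cdot\bar x$ and $y=T_v\cdot\bar y$ have these dimensions and labels, and
let $S(\bar x)$ and $S(\bar y)$ be the stabilizers of $\bar x$ and $\bar y$ in $N$.
The claim shows that $x\subseteq y$ if and only if $\bar x\subseteq\bar y$ and the cosets $T_u+S(\bar x)$ and $T_v+S(\bar y)$ intersect.
Since $0\le b-a\le\ell-k$, we have $a\le b\le n-\ell+b\le n-k+a$.
So $\bar x\subseteq\bar y$ holds exactly if the flags $F(x)$ and $F(y)$ are incident.
We conclude that $x\subseteq y$ if and only if
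\begin{equation}
\mbox{$F(x)$ and $F(y)$ are incident}\quad\mbox{and}\quad T_u-T_v\in S(\bar x)+S(\bar y).\label{eq-symp}
\end{equation}
The group $GL(\Lambda)$ is transitive on the incident pairs of flags of the given types.
Hence, the index $m_{uv}$ of $S(\bar x)+S(\bar y)$ in $N$ is the same for all such pairs, and
\[M_{uv}(a,b)=p'_{uv}/m_{uv},\]
where $p'_{uv}$ is the probability that the two flags are incident.

Fix the labels of all vertices so that every $M_{uv}(a_u,a_v)$ is positive.
By Theorem~\ref{thm-proj}, the first condition in \eqref{eq-symp} holds on all edges with probability at least $\prod p'_{uv}$.
Given the flags, the second conditions say that $(T_v)_{v\in V(H)}$ lies in the kernel of a homomorphism
from $N^{V(H)}$ to a group of order $\prod m_{uv}$.
This has probability at least $\prod m_{uv}^{-1}$.
So (ii) holds, and the theorem follows from Lemma~\ref{lem-labels}.
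\end{proof}

\section{Conclusion}

Corollary~\ref{cor-reflection} and Theorems~\ref{thm-proj} and~\ref{thm-symp} show that Sidorenko's Conjecture is true in all reflection graphs and
in the incidence graphs of projective and symplectic spaces.
The latter include the Desarguesian projective planes and the symplectic generalized quadrangles, which are extremal for forbidding short even cycles.
Symmetry of the host alone is not enough.
Szegedy~\cite{Sze15} reduced the conjecture to edge-transitive hosts arising from symmetric groups,
so by~\cite{Ope26} some such host is not a Sidorenko host.

It is natural to ask whether the incidence graphs of all finite spherical buildings are Sidorenko hosts.
The linear systems in the proofs of Theorems~\ref{thm-proj} and~\ref{thm-symp} come from a parabolic subgroup with an abelian unipotent radical.
The groups of types $G_2$, $F_4$ and $E_8$ have no such proper parabolic subgroup, and we do not know the answer for generalized hexagons.
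We also do not know the sharp form of Corollary~\ref{cor-color} for an odd number of colors.

\end{document}
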